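\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\z}{\mathbf z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\deq}{\overset{(d)}{=}}
\DeclareMathOperator{\Ht}{Ht}

\title[A short proof of half space shift invariance]{A short proof of shift invariance for the half space six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
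We give a short proof of He's shift invariance theorem for the colored half space stochastic six-vertex model, with arbitrary rapidities, boundary parameters and symmetric skew domains. Flip invariance is not used. We record the height functions that stay in place in a matrix attached to a strip of rows. An induction on the number of rows shows that this matrix commutes with the transfer matrix of a column, and that it does not change when the strip is moved. These two facts give the horizontal and the vertical shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In several integrable models of random growth, some observables can be translated while the others are held fixed, with no change in their joint law. Borodin, Gorin and Wheeler \cite{BGW22} found this \emph{shift invariance} in the colored stochastic six-vertex model. He \cite{He26} proved a version for the model in a half space. From it he deduced shift invariance for the half space ASEP and beta polymer, and the asymptotics of the type $B$ oriented swap process.

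The proof in \cite{He26} follows Galashin \cite{G21} and writes a shift as a composition of two flips. Most of its length goes into flip invariance and into the effect of a flip on the domain. In this paper we prove the six-vertex theorem directly, from three elementary matrix relations. Nothing is assumed beyond the basic properties of the Hecke algebra of type $B$.

\subsection{Shift invariance for the half space six-vertex model}
\label{sec: intro model}

Fix parameters $q,t,\nu$ and \emph{rapidities} $\z=(z_i)$, and let
\begin{equation*}
    p(v)=\frac{v-1}{v-q},\qquad p_0(a)=\frac{a^2-1}{(a-\nu t)(a+1/\nu)}.
\end{equation*}
To a vertex $(x,y)$ attach the pair
\begin{equation*}
    (p_{x,y},q_{x,y})=\begin{cases}(p(z_xz_y),\,q)&\text{if }x\neq y,\\ (p_0(z_x),\,t)&\text{if }x=y.\end{cases}
\end{equation*}
Colored arrows travel up and to the right through $\N^2$, one on each edge. Row $i$ receives the color $i$ from the left, and column $i$ receives the color $-i$ from below. At a vertex with $x\leq y$, the two arrows go straight with probability $p_{x,y}$ if the larger color comes from the left, and with probability $q_{x,y}p_{x,y}$ if it comes from below. Otherwise both turn. The rest of the configuration is obtained by reflecting in the diagonal and negating the colors.

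The \emph{height function} $\Ht^{\geq i}(x,y;\z)$ counts the arrows of color at least $i$ that leave one of $(x,1),\dots,(x,y)$ to the right. For a finite set $I=\{i_1<\dots<i_n\}$, let $\rho_I\z$ be obtained from $\z$ by moving the entry in position $i_k$ to position $i_{k+1}$ for $k<n$, and the entry in position $i_n$ to position $i_1$. The following is \cite[Theorem 1.3]{He26}.

\begin{theorem}
\label{thm: quadrant}
Let $(i_k,x_k,y_k)_k$ and $(i_j',x_j',y_j')_j$ be finite families in $\N^3$ with $x_k\geq y_k$ and $x_j'\geq y_j'+1$. Suppose that the points $(x_k,y_k)$ and $(x_j',y_j')$ lie on one down-right path, and that for all $j$ and $k$,
\begin{equation*}
    i_k\leq i_j',\qquad x_k\leq x_j',\qquad y_k\geq y_j'+1.
\end{equation*}
Put $d=\min_j i_j'$, $u=\max_j y_j'$ and $\z'=\rho_{[d,u+1]}\z$. Then
\begin{multline*}
    \Big(\big(\Ht^{\geq i_k}(x_k,y_k;\z)\big)_k,\ \big(\Ht^{\geq i_j'}(x_j',y_j';\z)\big)_j\Big)\\
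    \deq\Big(\big(\Ht^{\geq i_k}(x_k,y_k;\z')\big)_k,\ \big(\Ht^{\geq i_j'+1}(x_j',y_j'+1;\z')\big)_j\Big).
\end{multline*}
\end{theorem}

\begin{remark}
The general form of the result, \cite[Theorem 3.12]{He26}, allows any symmetric skew domain, and horizontal as well as vertical shifts. We prove it as Theorem \ref{thm: shift}. The two formulations are compared in Remark \ref{rmk: compare}.
\end{remark}

Here is the idea. The moving height functions interact with the fixed ones only through a strip of $n$ rows. Let $X$ be the transfer matrix of this strip from left to right, weighted by a function of the fixed height functions. Let $X'$ be the same matrix after the shift. We want $X'=X$. The Yang--Baxter and reflection equations give
\begin{equation*}
    X'D(1/w)=D(1/w)X,
\end{equation*}
where $D(v)$ is the transfer matrix of one column of rapidity $v$, and $w$ is the rapidity of the row above the strip. So it is enough to show that $X$ commutes with $D(v)$, and by a degree count this only has to be checked at $n$ values of $v$. When $1/v$ is one of the $n$ rapidities of the strip, $D(v)$ factors through a strip of $n-1$ rows. There shift invariance is known by induction, and it gives the required commutation.

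\subsection{Related works}

To our knowledge, the only earlier proof in a half space is that of \cite{He26}. It classifies the connections across a symmetric rectangle and proves flip invariance by induction over a partial order on them, starting from a frozen configuration. It then extends the result to larger domains and applies it twice. Our argument needs none of these steps, and it evaluates no partition function. It does not give flip invariance. We also do not revisit the passage in \cite{He26} from the six-vertex model to other models.

In a full space there are proofs by Lagrange interpolation in the rapidities \cite{BGW22}, by flips \cite{G21}, and by matching contour integrals for $q$-moments \cite{BK21}. For last passage percolation and the log-gamma polymer, Dauvergne \cite{D22} obtained such symmetries from the RSK correspondence and its geometric version, and Lou \cite{L26} transferred them to a half space. None of these results is used here.

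Several of our ingredients are borrowed. The gates of Section \ref{sec: gates} are a form of the basic coupling, see for example \cite{DH24}. Lemma \ref{lem: exchange} is a matrix form of the Yang--Baxter step in \cite{G21,He26}. The separation of a central rectangle from its independent surroundings, as in Lemma \ref{lem: wings}, appears in \cite{D22,G21,He26}. Interpolation at points where a vertex degenerates is central to \cite{BGW22}, although we interpolate in an auxiliary variable on which the model does not depend. The factorization of a transfer matrix at such points is classical and goes back to Yang's scattering operators \cite{Y67}. Combined with exchange relations, it is a standard way to produce eigenvectors from solutions of the quantum Knizhnik--Zamolodchikov equations, see for example \cite{RSZ07,HL20}. What appears to be new is the induction in Proposition \ref{prop: key}, in which the shift and the commutation relation prove each other.

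\subsection{Organization}

Section \ref{sec: prelim} describes the model and verifies the Yang--Baxter and reflection equations. Section \ref{sec: shift} proves shift invariance, first for strips and then for height functions.

\subsection{Notation}

We write $\N=\{1,2,\dots\}$, and $[a,b]$ for the set of integers $i$ with $a\leq i\leq b$. All families are finite. The sequence $s_y\z$ is $\z$ with $z_y$ and $z_{y+1}$ exchanged. Matrices are indexed by words, with the input indexing the row, so that the factors of a product act from left to right. A map on words is identified with its $0$--$1$ matrix. Statement numbers in \cite{He26} refer to the arXiv version.

\section{Vertex models and the Hecke algebra}
\label{sec: prelim}

\subsection{Model definition and color projection}
\label{sec: gates}

We work on $\Z^2$, with rapidities indexed by $\Z$. List the colors entering a vertex as (bottom, left) and those leaving it as (right, top). Independently at each vertex $(x,y)$ with $x\leq y$, choose one of three maps, called \emph{gates}:
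\begin{equation*}
    (c,c')\longmapsto\begin{cases}
    (c',c)&\text{with weight }q_{x,y}p_{x,y},\\
    (\max(c,c'),\min(c,c'))&\text{with weight }(1-q_{x,y})p_{x,y},\\
    (c,c')&\text{with weight }1-p_{x,y}.
    \end{cases}
\end{equation*}
Place the same gate at $(y,x)$. Every gate commutes with $(c,c')\mapsto(-c',-c)$. Hence if reflection in the diagonal negates the incoming colors, it negates the whole configuration, and we recover the model of Section \ref{sec: intro model}. Every gate also commutes with applying a nondecreasing map to the colors. We call this \emph{color projection}.

Each expectation below is a finite sum of products of weights. We treat the parameters as independent variables and prove identities of rational functions. In particular, the signs of the weights play no role.

\subsection{Finite domains and height functions}

A rectangle $C=[l,r]\times[d,u]$ has \emph{column interval} $[l,r]$, \emph{row interval} $[d,u]$, and corners
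\begin{equation*}
    C^-=(l-\tfrac12,d-\tfrac12),\qquad C^+=(r+\tfrac12,u+\tfrac12).
\end{equation*}
Feed a word $\alpha$ of nonnegative colors into the left side of $C$, feed zeros into the bottom, and apply the gates. Let $\Phi_C(\alpha)$ be the word on the right side. Both words are read from bottom to top. Define
\begin{equation*}
    \Ht(C)=\text{the number of ones in }\Phi_C(1,\dots,1).
\end{equation*}
This depends only on the gates in $C$. For a family $\cC$ we write $\Ht(\cC)$, or $\Ht(\cC;\z)$, for the vector of heights, and similarly for a pair of families.

A \emph{skew domain} is the set of vertices between two up-left paths $P$ and $Q$ in $(\Z+\frac12)^2$ with the same endpoints, where $P$ is the lower path. The words ``before'' and ``after'' refer to the direction of these paths. A \emph{cut} is a rectangle $C$ with $C^-\in P$ and $C^+\in Q$.

\begin{lemma}
\label{lem: height}
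Let $C$ be a cut of a skew domain. Suppose that the colors entering through $P$ are less than $i$ before $C^-$ and at least $i$ after $C^-$. Then $\Ht(C)$ is the number of arrows of color at least $i$ that leave through $Q$ before $C^+$.
\end{lemma}

\begin{proof}
Arrows move only up and to the right. So those entering $C$ from the left crossed $P$ after $C^-$, and those entering $C$ from below crossed $P$ before $C^-$. For the same reason, an arrow crosses $P$ after $C^-$ and $Q$ before $C^+$ exactly when it traverses $C$ from left to right. Now apply the projection $c\mapsto\one\{c\geq i\}$.
\end{proof}

Taking increasing colors along $P$, we see that $\Ht(C)$ is the height function $\Ht_A(C)$ of \cite{He26} for every symmetric skew domain $A$ that has $C$ as a cut. Likewise, in the quadrant,
\begin{equation}
\label{eq: quadrant}
    \Ht^{\geq i}(x,y)=\Ht([1,x]\times[i,y])\qquad(1\leq i\leq y).
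\end{equation}

A family of rectangles is \emph{ordered} if its corners $C^-$ lie on an up-left path, and so do its corners $C^+$. The cuts of a skew domain form an ordered family. Conversely, the members of an ordered family are cuts of the skew domain that it \emph{generates}, which consists of the vertices northeast of some $C^-$ and southwest of some $C^+$.

We write $C\preceq C'$ if the row interval of $C$ contains that of $C'$ and the column interval of $C'$ contains that of $C$. Thus $C$ is taller and $C'$ is wider, and $\{C,C'\}$ is ordered. A rectangle \emph{crosses the diagonal} if its row interval lies in its column interval.

\begin{lemma}
\label{lem: mirror}
In an ordered family of rectangles crossing the diagonal, every row interval lies in every column interval. The family remains ordered when the mirror images of its members in the diagonal are added.
\end{lemma}

\begin{proof}
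Let $C_j=[l_j,r_j]\times[d_j,u_j]$, $j=1,2$, be members. If $d_1<l_2$, then $l_1\leq d_1<l_2\leq d_2$, so $C_1^-$ is strictly southwest of $C_2^-$. If $u_1>r_2$, then in the same way $C_2^+$ is strictly southwest of $C_1^+$. Both are impossible, which proves the first claim. That claim says that the mirror image $C_2^{T}$ satisfies $C_2^{T}\preceq C_1$, and the second claim follows.
\end{proof}

\subsection{Integrability}

For $i\geq1$, let $T_i$ be the transition matrix on words $\alpha$ that swaps $\alpha_i$ and $\alpha_{i+1}$ with probability $1$ if $\alpha_i\leq\alpha_{i+1}$, and with probability $q$ otherwise. Let $T_0$ negate $\alpha_1$ with probability $1$ if $\alpha_1\geq0$, and with probability $t$ otherwise. Then
\begin{gather*}
    T_i^2=(1-q)T_i+q\quad(i\geq1),\qquad T_0^2=(1-t)T_0+t,\\
    T_1T_2T_1=T_2T_1T_2,\qquad T_1T_0T_1T_0=T_0T_1T_0T_1.
\end{gather*}
Indeed, on signed permutations these matrices are right multiplication by the generators of the type $B$ Hecke algebra in its standard basis \cite[Chapter 7]{H90}. Any other word is the image of a signed permutation under an odd nondecreasing map, and such maps commute with the $T_i$. Put
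\begin{equation*}
    R_i(v)=1-p(v)+p(v)T_i,\qquad K(a)=1-p_0(a)+p_0(a)T_0.
\end{equation*}
A vertex $(x,y)$ off the diagonal acts on two adjacent letters by $R_i(z_xz_y)$. The vertex $(x,x)$ acts on the pair $(-\alpha_1,\alpha_1)$ by $K(z_x)$. Note that $R_i(1)=1$ and $R_i(\infty)=T_i$.

The next two identities are well known \cite{C84,S88}. We include the short verification.

\begin{proposition}[Yang--Baxter and reflection equations]
We have
\begin{align}
    R_2(a/b)R_1(va)R_2(vb)&=R_1(vb)R_2(va)R_1(a/b),\label{eq: YB}\\
    R_1(a/b)K(a)R_1(ab)K(b)&=K(b)R_1(ab)K(a)R_1(a/b).\label{eq: RE}
\end{align}
\end{proposition}

\begin{proof}
Up to scalar factors, $R_i(v)$ is $T_i+g(v)$ and $K(a)$ is $T_0+\kappa(a)$, where
\begin{equation*}
    g(v)=\frac{1-q}{v-1},\qquad \kappa(a)=\frac{1-t+(\nu^{-1}-\nu t)a}{a^2-1}.
\end{equation*}
With this normalization, the two sides of \eqref{eq: YB} differ by $T_2-T_1$ times
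\begin{equation*}
    g(va)\big(1-q+g(a/b)+g(vb)\big)-g(a/b)g(vb).
\end{equation*}
This vanishes because $1-q+g(v)+g(w)=g(v)g(w)/g(vw)$. The two sides of \eqref{eq: RE} are reversals of each other, so they differ by $T_1T_0-T_0T_1$ times
\begin{equation*}
    g(ab)\big(\kappa(a)+\kappa(b)+1-t\big)+\big(g(a/b)+1-q\big)\kappa(a)-g(a/b)\kappa(b).
\end{equation*}
Multiplying by $(ab-1)(a-b)/(1-q)$ gives
\begin{equation*}
    b(a^2-1)\kappa(a)-a(b^2-1)\kappa(b)+(a-b)(1-t)=0.\qedhere
\end{equation*}
\end{proof}

\section{Shift invariance for the six-vertex model}
\label{sec: shift}

\subsection{Strip matrices}

Fix an interval $[l,r]$, an ordered family $\cC$ of rectangles in $[l,r]^2$ crossing the diagonal, a function $f$ of $\Ht(\cC)$, and an integer $m\geq0$. A \emph{window} is an interval $W\subseteq[l,r]$, possibly empty, that lies in the row interval of every $C\in\cC$. For words $\alpha,\beta$ of length $|W|$ with letters in $[0,m]$, define
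\begin{equation*}
    X_W(\z)_{\alpha,\beta}=\EE\big[f\cdot\one\{\Phi_{[l,r]\times W}(\alpha)=\beta\}\big].
\end{equation*}
For the empty window this is the $1\times1$ matrix $\EE f$.

We write $X\xrightarrow{M}X'$ for the relation $XM=MX'$. Such relations compose: $X\xrightarrow{M}X'\xrightarrow{M'}X''$ implies $X\xrightarrow{MM'}X''$. Let $E$ be the map that puts a $0$ in front of a word, and let $F$ be the map that deletes the last letter.

\begin{lemma}
\label{lem: restrict}
For a nonempty window $[d,u]$,
\begin{equation*}
    X_{[d+1,u]}(\z)\xrightarrow{\ E\ }X_{[d,u]}(\z)\xrightarrow{\ F\ }X_{[d,u-1]}(\z).
\end{equation*}
\end{lemma}

\begin{proof}
If the bottom row of the strip receives a $0$, then it carries only zeros and passes zeros to the next row. The top row has no influence on the rows below it. Both statements hold for every choice of gates, so we may multiply by $f$ and take expectations.
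\end{proof}

\begin{lemma}
\label{lem: exchange}
If $W=[d,u]$ is a window, $d\leq y<u$ and $i=y-d+1$, then
\begin{equation*}
    X_W(\z)\xrightarrow{\ R_i(z_{y+1}/z_y)\ }X_W(s_y\z).
\end{equation*}
\end{lemma}

\begin{proof}
Let $S=[l,r]\times W$, so that $C\preceq S$ for all $C\in\cC$. We first read both $f$ and $\Phi_S(\alpha)$ from a single colored configuration. By Lemma \ref{lem: mirror}, the family $\cC\cup\{S\}$ and its mirror image generate a symmetric skew domain, with boundary paths $P$ and $Q$. Label the edges crossing $P$ in order by $\dots,-2,-1,1,2,\dots$, with the sign changing at the diagonal. Let $i_C$ be the first label after $C^-$ and let $N$ be the first label after $S^-$. Then $1\leq i_C\leq N$.

Give the edge $j>0$ the color $\min(j,N)$, and then add the letters of $\alpha$ to the colors on the left side of $S$. Give the edge $-j$ the opposite color to the edge $j$. By Lemma \ref{lem: height}, $\Ht(C)$ counts the arrows of color at least $i_C$ leaving before $C^+$. No color above $N$ enters $S$ from below, so the projection $c\mapsto\max(c-N,0)$ turns the word on the right side of $S$ into $\Phi_S(\alpha)$. That side is part of $Q$. Hence $X_W(\z)_{\alpha,\beta}$ is the expectation of a function $\Psi_\beta$ of the colors on $Q$, and $\Psi_\beta$ does not depend on $\alpha$.

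Put $a=z_y$ and $b=z_{y+1}$. Attach an extra vertex $R(a/b)$ to the left ends of rows $y,y+1$, and its mirror image to the bottom ends of columns $y,y+1$. The expectation of $\Psi_\beta$ becomes $(R_i(a/b)X_W(\z))_{\alpha,\beta}$. Now push the extra vertex to the right. It passes each column $x\neq y,y+1$ by \eqref{eq: YB} with $v=z_x$, while its mirror image passes row $x$. The two pass the square $[y,y+1]^2$ together by \eqref{eq: RE}. These moves preserve the law of the outgoing colors. At the end, $z_y$ and $z_{y+1}$ have been exchanged, and the extra vertex acts on the right ends of rows $y,y+1$.

On $Q$, every $C^+$ lies between $S^+$ and the diagonal. So the extra vertex now permutes two edges before $C^+$, and its mirror image permutes two edges after $C^+$. Neither changes $f$, and the expectation of $\Psi_\beta$ is $(X_W(s_y\z)R_i(a/b))_{\alpha,\beta}$. Thus $R_i(a/b)X_W(\z)=X_W(s_y\z)R_i(a/b)$. Replacing $\z$ by $s_y\z$ gives the claim.
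\end{proof}

\subsection{Invariance for strip matrices}

For $W=[d,u]$ with $n=|W|$, let
\begin{equation*}
    D_W(v)=E\,R_1(vz_d)R_2(vz_{d+1})\cdots R_n(vz_u)\,F.
\end{equation*}
This is the transition matrix of one column of rapidity $v$ that meets the rows $W$ off the diagonal. A $0$ enters at the bottom and the color leaving at the top is discarded. At $v=\infty$ the $0$ is swapped past every letter, so $D_W(\infty)=1$.

The following proposition is the main step. It uses no property of $X_W$ other than Lemmas \ref{lem: restrict} and \ref{lem: exchange}.

\begin{proposition}
\label{prop: key}
Let $W=[d,u]$ be a window.
\begin{enumerate}
    \item[(a)] If $[d,u+1]$ is a window, then $X_W(\z)=X_{W+1}(\rho_{[d,u+1]}\z)$.
    \item[(b)] The matrix $X_W(\z)$ commutes with $D_W(v)$, where $v$ is a new variable.
\end{enumerate}
\end{proposition}

\begin{proof}
After a translation along the diagonal, $W=[1,n]$. We induct on $n$. Both parts are trivial for $n=0$. Let $n\geq1$ and write $D=D_W$.

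We begin with (b). Lemma \ref{lem: restrict} and part (a) for $n-1$ give
\begin{equation}
\label{eq: cyclic}
    X_W(\z)\xrightarrow{\ F\ }X_{[1,n-1]}(\z)=X_{[2,n]}(\rho_W\z)\xrightarrow{\ E\ }X_W(\rho_W\z).
\end{equation}
Fix $j\in W$. In $D(1/z_j)$ the factor $R_j$ is the identity, and the $R$-factors on its two sides act on disjoint sets of letters. We interchange these two groups, and move the first past $F$ and the second past $E$. Since $ER_{i+1}=R_iE$ and $EF=FE$, we obtain
\begin{equation*}
    D(1/z_j)=\Big[R_j\big(\tfrac{z_{j+1}}{z_j}\big)\cdots R_{n-1}\big(\tfrac{z_n}{z_j}\big)\Big]\cdot FE\cdot\Big[R_1\big(\tfrac{z_1}{z_j}\big)\cdots R_{j-1}\big(\tfrac{z_{j-1}}{z_j}\big)\Big].
\end{equation*}
Follow the rapidities of $X_W$ through this product. By Lemma \ref{lem: exchange}, the first bracket carries $z_j$ from row $j$ up to row $n$. By \eqref{eq: cyclic}, $FE$ carries it from row $n$ to row $1$. The second bracket carries it back up to row $j$. The other rapidities keep their relative order throughout, so
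\begin{equation*}
    X_W(\z)\xrightarrow{\ D(1/z_j)\ }X_W(\z).
\end{equation*}
The matrix
\begin{equation*}
    \big(X_W(\z)D(v)-D(v)X_W(\z)\big)\prod_{i=1}^n(vz_i-q)
\end{equation*}
is a polynomial in $v$, and its degree is less than $n$ because $D(\infty)=1$. It vanishes at the $n$ points $1/z_j$, so it is zero. This proves (b).

For (a), put $w=z_{n+1}$ and $\z'=\rho_{[1,n+1]}\z$, so that $\z'$ has $w$ in row $1$. Carrying $w$ up to row $n+1$, Lemmas \ref{lem: restrict} and \ref{lem: exchange} give
\begin{equation*}
    X_{W+1}(\z')\xrightarrow{\,E\,}X_{[1,n+1]}(\z')\xrightarrow{\,R_1(z_1/w)\cdots R_n(z_n/w)\,}X_{[1,n+1]}(\z)\xrightarrow{\,F\,}X_W(\z).
\end{equation*}
The product of the labels is $D(1/w)$. Together with (b), this yields
\begin{equation*}
    X_{W+1}(\z')D(1/w)=D(1/w)X_W(\z)=X_W(\z)D(1/w).
\end{equation*}
The rational function $\det D(1/w)$ equals $1$ at $w=0$, so we may cancel $D(1/w)$.
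\end{proof}

\subsection{Invariance for height functions}

We next check that rectangles wider than a strip $S$ depend on it only through one value of $\Phi_S$.

\begin{lemma}
\label{lem: wings}
Let $S=[l,r]\times W$, and let $\cC'$ be an ordered family with $S\preceq C'$ for all $C'\in\cC'$. Let $\omega$ denote the gates in the rows $W$ outside $S$. There are an integer $m$, a word $\alpha(\omega)$ with letters in $[0,m]$, and a function $G$ such that
\begin{equation*}
    \Ht(\cC')=G\big(\omega,\Phi_S(\alpha(\omega))\big).
\end{equation*}
They are unchanged when $S$, $\cC'$ and $\omega$ are translated together.
\end{lemma}

\begin{proof}
The skew domain generated by $\cC'\cup\{S\}$ lies in the rows $W$. Feed in zeros before $S^-$, and the colors $1,2,\dots,m$ in order after $S^-$. Then $S$ receives zeros from below. From the left it receives a word $\alpha(\omega)$ determined by the gates to its left. The colors leaving before $S^+$ are determined by $\Phi_S(\alpha(\omega))$ and the gates to the right of $S$. Each $(C')^+$ comes weakly before $S^+$, so these colors determine $\Ht(\cC')$ by Lemma \ref{lem: height}. The construction commutes with translations.
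\end{proof}

\begin{proposition}
\label{prop: two moves}
Let $\cC$ and $\cC'$ be ordered families of rectangles crossing the diagonal. Let $S=[l,r]\times[d,u]$ cross the diagonal, and suppose that $C\preceq S\preceq C'$ for all $C\in\cC$ and $C'\in\cC'$.
\begin{enumerate}
    \item[(a)] If $S+(0,1)$ crosses the diagonal and $C\preceq S+(0,1)$ for all $C\in\cC$, then
    \begin{equation*}
        \Ht(\cC,\cC';\z)\deq\Ht\big(\cC,\ \cC'+(0,1);\ \rho_{[d,u+1]}\z\big).
    \end{equation*}
    \item[(b)] If $S+(1,0)\preceq C'$ for all $C'\in\cC'$, then
    \begin{equation*}
        \Ht(\cC,\cC';\z)\deq\Ht\big(\cC+(1,1),\ \cC'+(0,1);\ \rho_{[l,r+1]}\z\big).
    \end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W=[d,u]$ and $f=\one\{\Ht(\cC)=h\}$. Since $W\subseteq[l,r]$, the gates $\omega$ of Lemma \ref{lem: wings} are off the diagonal, independent of each other, and independent of the gates in $[l,r]^2$. Therefore
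\begin{equation}
\label{eq: joint}
    \PP\big(\Ht(\cC)=h,\ \Ht(\cC')=h'\big)=\EE\sum_\beta X_W(\z)_{\alpha(\omega),\beta}\,\one\{G(\omega,\beta)=h'\}.
\end{equation}

For (a), write the same formula for the shifted data, using $S+(0,1)$. Each row of the strip takes its rapidity with it, and the columns outside $[l,r]$ keep theirs. So the law of $\omega$ is the same. The matrix is the same by Proposition \ref{prop: key}(a).

For (b), use \eqref{eq: joint} with the longer strip $[l,r+1]\times W$ for the original data, and with $[l,r+1]\times(W+1)$ for the shifted data. Again the law of $\omega$ is the same. The first strip is $S$ followed by an independent column of rapidity $z_{r+1}$, so its matrix is $X_W(\z)D_W(z_{r+1})$. In the shifted model, the square $[l+1,r+1]^2$ is a copy of the original square $[l,r]^2$, and column $l$ has rapidity $z_{r+1}$. So the matrix of the second strip is $D_W(z_{r+1})X_W(\z)$. The two agree by Proposition \ref{prop: key}(b).
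\end{proof}

We now state the general theorem. Call a pair $(\cC,\cC')$ of ordered families \emph{nested} if all their members cross the diagonal and $C\preceq C'$ for all $C\in\cC$ and $C'\in\cC'$. Sort the intervals of these rectangles into four \emph{layers}:
\begin{alignat*}{2}
    \cL_1&=\text{row intervals of }\cC',&\qquad \cL_2&=\text{row intervals of }\cC,\\
    \cL_3&=\text{column intervals of }\cC,&\qquad \cL_4&=\text{column intervals of }\cC'.
\end{alignat*}
By Lemma \ref{lem: mirror}, the pair is nested exactly when each interval in a layer lies in each interval of every later layer. To \emph{raise} a layer is to add $1$ to all its intervals. Raising $\cL_1$ or $\cL_2$ shifts one family by $(0,1)$, and raising $\cL_3$ or $\cL_4$ shifts one family by $(1,0)$. Let $H_k$ be the smallest interval containing all intervals in $\cL_1,\dots,\cL_k$, with $H_0=\emptyset$, and let $\widehat H_k=H_k\cup(H_k+1)$.

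\begin{theorem}[Shift invariance]
\label{thm: shift}
Let $(\cC,\cC')$ be nested, and let $k\in\{1,2,3,4\}$. Suppose that the pair $(\widetilde\cC,\widetilde\cC')$ obtained by raising $\cL_k$ is also nested. Then
\begin{equation*}
    \Ht(\cC,\cC';\z)\deq\Ht(\widetilde\cC,\widetilde\cC';\z'),\qquad \z'=\rho_{\widehat H_k\setminus H_{k-1}}\z.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\sigma_j$ be the operation that raises all of $\cL_1,\dots,\cL_j$ and applies $\rho_{\widehat H_j}$ to the rapidities. We claim that $\sigma_j$ preserves the law of the heights whenever it takes a nested pair to a nested pair.
\begin{itemize}
    \item $\sigma_0$ does nothing, and $\sigma_4$ is a translation along the diagonal.
    \item $\sigma_1$ is Proposition \ref{prop: two moves}(a) with $S=I\times H_1$, where $I$ is the intersection of the intervals in $\cL_4$. If $\cC'$ is empty, then $\sigma_1=\sigma_0$.
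    \item $\sigma_2$ is $\sigma_1$ for the nested pair $(\emptyset,\cC\cup\cC')$.
    \item $\sigma_3$ is Proposition \ref{prop: two moves}(b) with $S=H_3\times H_1$. If $\cC'$ is empty, then $\sigma_3=\sigma_4$.
\end{itemize}

We may assume that $\cL_k$ is nonempty, since otherwise nothing moves. Apply $\sigma_k$ to $(\cC,\cC';\z)$ and $\sigma_{k-1}$ to $(\widetilde\cC,\widetilde\cC';\z')$. Both give the same pair. This pair is nested, because its first $k$ layers were raised together and the raised $\cL_k$ lies inside the later layers. The resulting rapidities also agree: the hypotheses give $H_{k-1}\subseteq H_k\cap(H_k+1)$, and hence
\begin{equation*}
    \rho_{\widehat H_{k-1}}\big(\rho_{\widehat H_k\setminus H_{k-1}}\z\big)=\rho_{\widehat H_k}\z.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
\label{rmk: compare}
In \cite[Theorem 3.12]{He26} the rectangles are cuts of one symmetric skew domain before the shift and of another after it. Such families are ordered, and by Lemma \ref{lem: height} their heights do not depend on the domains. Three points in that statement need care.

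First, the relation $\preceq$ as printed there makes the moving family the taller one, while in \cite[Theorem 1.3]{He26} it is the wider one. Theorem \ref{thm: shift} covers both choices, for both directions of the shift.

Second, the crossing conditions are needed both before and after the shift, and the proof in \cite{He26} uses both. For example, $[1,2]\times\{1\}$ and $[1,2]\times\{2\}$ can have different heights, but they coincide once the first is shifted up.

Third, for $k=1$ the permutation of the rapidities is exactly the cycle in \cite{He26}, whereas for $k\geq2$ the cycle must in general skip $H_{k-1}$. For example, $[1,2]\times\{2\}$ has height $1$ with probability $p(z_1z_2)p_0(z_2)$. After a shift to the right this probability is $p_0(z_2')p(z_2'z_3')$, so $z_2$ has to stay in place.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: quadrant}]
A height function $\Ht^{\geq i}(x,y)$ with $i>y$ vanishes before and after the shift, so it can be discarded. If $d>u$, this discards the whole second family and $\z'=\z$. Otherwise, \eqref{eq: quadrant} turns the remaining height functions into the heights of two ordered families $\cC$ and $\cC'$. Let $r=\min_j x_j'$. The point $(r,u)$ is the northwesternmost of the $(x_j',y_j')$, so $r\geq u+1$. Proposition \ref{prop: two moves}(a) now applies with $S=[1,r]\times[d,u]$.
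\end{proof}

\begin{thebibliography}{99}

\bibitem{BGW22}
A.~Borodin, V.~Gorin, and M.~Wheeler.
Shift-invariance for vertex models and polymers.
\emph{Proc. Lond. Math. Soc.}, 124(2):182--299, 2022.

\bibitem{BK21}
A.~Bufetov and S.~Korotkikh.
Observables of stochastic colored vertex models and local relation.
\emph{Comm. Math. Phys.}, 386:1881--1936, 2021.

\bibitem{C84}
I.~V. Cherednik.
Factorizing particles on a half-line and root systems.
\emph{Theoret. and Math. Phys.}, 61:977--983, 1984.

\bibitem{D22}
D.~Dauvergne.
Hidden invariance of last passage percolation and directed polymers.
\emph{Ann. Probab.}, 50(1):18--60, 2022.

\bibitem{DH24}
H.~Drillick and L.~Haunschmid-Sibitz.
The stochastic six-vertex model speed process.
arXiv:2408.10186, 2024.

\bibitem{G21}
P.~Galashin.
Symmetries of stochastic colored vertex models.
\emph{Ann. Probab.}, 49(5):2175--2219, 2021.

\bibitem{HL20}
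C.~Hagendorf and J.~Li\'enardy.
The open XXZ chain at $\Delta=-1/2$ and the boundary quantum Knizhnik--Zamolodchikov equations.
arXiv:2008.03220, 2020.

\bibitem{He26}
J.~He.
Shift invariance of half space integrable models.
\emph{Probab. Theory Related Fields}, 194(1--2):541--611, 2026. arXiv:2205.13029.

\bibitem{H90}
J.~E. Humphreys.
\emph{Reflection Groups and Coxeter Groups}.
Cambridge University Press, 1990.

\bibitem{L26}
Y.~Lou.
Invariance in half-space last passage percolation and directed polymers.
arXiv:2610.37694, 2026.

\bibitem{RSZ07}
A.~V. Razumov, Yu.~G. Stroganov, and P.~Zinn-Justin.
Polynomial solutions of qKZ equation and ground state of XXZ spin chain at $\Delta=-1/2$.
\emph{J. Phys. A}, 40:11827--11847, 2007.

\bibitem{S88}
E.~K. Sklyanin.
Boundary conditions for integrable quantum systems.
\emph{J. Phys. A}, 21:2375--2389, 1988.

\bibitem{Y67}
C.~N. Yang.
Some exact results for the many-body problem in one dimension with repulsive delta-function interaction.
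\emph{Phys. Rev. Lett.}, 19:1312--1315, 1967.

\end{thebibliography}

\end{document}
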